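\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}

\title{Concentration under Dobrushin's condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Chatterjee's concentration
inequality for weakly dependent random variables.
(a)~The proof averages the function slightly in every coordinate, bounds
the effect on its exponential moment using $e^u\ge 1+u$, and repeats. It
needs no exchangeable pair, coupling or Poisson equation.
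(b)~It doubles the exponent, and the new exponent is optimal for every
value of the dependence parameter.
(c)~By a separate short argument, we also prove the other result featured
in Chatterjee's thesis, on the spectrum of a sum of randomly rotated
matrices, without its logarithmic factor.
\end{abstract}

\section{Introduction}

Suppose that no single coordinate of a random vector $X$ can change the
value of $f(X)$ by much. How unlikely is it that $f(X)$ lies far from its
mean? For independent coordinates, the bounded difference inequality
\cite{mcdiarmid} gives a gaussian bound. Theorem~4.3 of Chatterjee's
thesis \cite{thesis} shows that such a bound survives under Dobrushin's
condition of weak dependence, with an explicit constant. It is the first
of the two theorems presented in the introduction of \cite{thesis}, and
our main purpose is to prove it more simply.

\subsection{Summary of the paper}

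The following notation is fixed throughout. Let $\Omega$ be a Polish
space and let $X=(X_1,\ldots,X_n)$ be a random element of $\Omega^n$. For
$x\in\Omega^n$, we write $\bar x^i$ for $x$ with its $i^{\mathrm{th}}$
coordinate deleted, and $(z,\bar x^i)$ for $x$ with that coordinate
replaced by $z$. Let $\mu_i(\cdot|\bar x^i)$ be a regular conditional law
of $X_i$ given $\bar X^i=\bar x^i$. An \emph{interdependence matrix} for
$X$ is a nonnegative matrix $A=(a_{ij})$ with zero diagonal such that
\begin{equation}\label{dob}
d_{TV}\bigl(\mu_i(\cdot|\bar x^i),\mu_i(\cdot|\bar y^i)\bigr)
\le \sum_{j=1}^n a_{ij}\,\ii\{x_j\ne y_j\}
\quad\text{for all } i,\ x,\ y,
\end{equation}
where $d_{TV}(\nu,\nu')=\sup_S|\nu(S)-\nu'(S)|$. We write $\|c\|$ for the
Euclidean norm of a vector and $\|A\|_2$ for the corresponding operator
norm. For $c\in[0,\infty)^n$, a measurable function $f:\Omega^n\to\rr$ is
\emph{$c$-Lipschitz} if
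\begin{equation}\label{lip}
|f(x)-f(y)|\le\sum_{i=1}^n c_i\,\ii\{x_i\ne y_i\}
\quad\text{for all } x,\ y.
\end{equation}
Such a function is bounded. It suffices to check \eqref{lip} when $x$ and
$y$ differ in one coordinate. The main result is the following.

\medskip
\noindent{\bf Theorem \ref{main}} (tail bound).
{\it If $X$ has an interdependence matrix with $\|A\|_2<1$, and $f$ is
$c$-Lipschitz with $c\ne0$, then for every $t\ge0$,}
\[
\pp\{|f(X)-\ee f(X)|\ge t\}\le
2\exp\biggl(-\frac{2(1-\|A\|_2)\,t^2}{\|c\|^2}\biggr).
\]
Theorem~4.3 of \cite{thesis} has the same hypotheses, and the same
conclusion without the factor $2$ in the exponent.

The idea is to flatten $f$ gradually. We replace it by a mixture of
itself and its $n$ one-coordinate conditional averages, each with weight
$\ep$. This preserves the mean, multiplies $\|c\|$ by at most
$1-\ep(1-\|A\|_2)$, and lowers $\log\ee e^{f(X)}$ by at most
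$\ep\|c\|^2/4$. Under repetition the function becomes constant, and the
losses form a geometric series.

Section~\ref{review} describes earlier work and the sources of our
ingredients. The whole proof is in sections~\ref{onevar} and~\ref{weak}.
Section~\ref{cw} shows that the exponent cannot be improved.
Section~\ref{matrices} treats the second featured theorem of
\cite{thesis}, on random matrices.

We should also say what is not done here. The method of exchangeable
pairs has many other applications in \cite{thesis}, such as the mean
field equations at low temperature, and our argument does not replace it
there. Nor do we claim that the variance bound in section~\ref{matrices}
has the right order.

\section{Review of earlier work}\label{review}

\noindent{\bf Exchangeable pairs.}
The proof in \cite{thesis} has three layers. An abstract tail bound
(Theorem~3.3 there) is obtained from an antisymmetric function of an
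exchangeable pair, through a differential inequality for the moment
generating function. The antisymmetric function is constructed by solving
the Poisson equation of the Gibbs sampler (Lemmas~4.1 and~4.2). It is
then estimated by a coupling of two copies of the sampler.
Paulin~\cite{paulin} extends this scheme to self-bounding functions.

\medskip
\noindent{\bf Martingales and the comparison theorem.}
K\"ulske \cite{kulske}, Wu \cite{wu}, and Kontorovich and Raginsky
\cite{kr} expose the coordinates one at a time and control the increments
by Dobrushin's comparison theorem \cite{dobrushin,follmer}. In terms of a
norm of $A$, this gives the square $(1-\|A\|)^2$ in the exponent, which
is too weak to imply Chatterjee's theorem when $\|A\|$ is close to $1$.
One could recover the first power by applying the comparison theorem, or
Marton's transportation form of it \cite{marton}, to the exponential
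tilts of the law of $X$. That route requires the comparison theorem
itself, a total variation estimate for the tilts, and an integration over
the tilting parameter. Our proof uses none of these.

\medskip
\noindent{\bf Semigroup methods.}
Following an exponential moment along a Markov evolution is a classical
idea; see the section on semigroup tools in Ledoux \cite{ledoux}, and
Schmuckenschl\"ager \cite{schmuck} and Ollivier \cite{ollivier} for jump
processes and Markov chains. Our argument belongs to this family, and
these are its closest precedents. Chatterjee \cite{haar} points out that
his own method is also related to it.

The individual estimates below are classical too. Lemma~\ref{cov} comes
from the usual proof of Hoeffding's lemma \cite{hoeffding}. Step~1 of the
main proof is Dobrushin's oscillation estimate \cite{dobrushin,follmer};
its continuous time form is Proposition~2.5 of \cite{wu}, and for
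$\ep=1/n$ our matrix $B$ is the transpose of the one in \cite{thesis}.
What we contribute is the way they are combined, through the one-step
inequality \eqref{step}.

\section{Theory and examples}

\subsection{An inequality for one variable}\label{onevar}

\begin{lmm}\label{cov}
If $Y$ takes values in an interval of length $\ell$, then
\[
\ee\bigl((Y-\ee Y)e^Y\bigr)\le\frac{\ell^2}{4}\,\ee e^Y .
\]
\end{lmm}

\begin{proof}
Let $\psi(\theta)=\log\ee e^{\theta Y}$. Then $\psi''(\theta)$ is the
variance of $Y$ under the probability measure with density proportional
to $e^{\theta Y}$. Since $Y$ is within $\ell/2$ of the midpoint of the
interval, $\psi''\le\ell^2/4$. Hence $\psi'(1)-\psi'(0)\le\ell^2/4$,
which is the claim.
\end{proof}

\subsection{Weakly dependent variables}\label{weak}

\begin{thm}\label{main}
Suppose $X$ has an interdependence matrix $A$ with
$\gamma:=1-\|A\|_2>0$, and $f$ is $c$-Lipschitz with $c\neq0$. Then
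\begin{equation}\label{mgf}
\ee e^{\theta(f(X)-\ee f(X))}\le e^{\theta^2\|c\|^2/(8\gamma)}
\quad\text{for all }\theta\in\rr,
\end{equation}
and $\pp\{|f(X)-\ee f(X)|\ge t\}\le 2e^{-2\gamma t^2/\|c\|^2}$ for all
$t\ge0$.
\end{thm}

\noindent{\bf Example.} For independent coordinates we can take $A=0$.
The theorem then gives the bounded difference inequality with its sharp
constant.

\begin{proof}[Proof of Theorem \ref{main}]
We abbreviate $\ee g(X)$ to $\ee g$. Fix $0<\ep\le1/n$. For bounded
measurable $g$, define
\[
E_ig(x):=\int g(z,\bar x^i)\,\mu_i(dz|\bar x^i),
\qquad
Tg:=(1-n\ep)g+\ep\sum_{i=1}^nE_ig .
\]
Each $E_i$ is a conditional expectation, so $\ee Tg=\ee g$. In the first
two steps, $b\in[0,\infty)^n$ is arbitrary and $g$ is $b$-Lipschitz.

\medskip
\noindent\emph{Step 1: $Tg$ is $Bb$-Lipschitz, where
$B:=(1-\ep)I+\ep A^{\mathsf T}$.}
Let $x$ and $y$ differ only in coordinate $j$. Then $E_jg(x)=E_jg(y)$.
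For $i\ne j$, the difference $E_ig(x)-E_ig(y)$ equals
\[
\int\bigl(g(z,\bar x^i)-g(z,\bar y^i)\bigr)\mu_i(dz|\bar x^i)
+\int g(z,\bar y^i)\bigl(\mu_i(dz|\bar x^i)-\mu_i(dz|\bar y^i)\bigr).
\]
The first integral is at most $b_j$ in absolute value. The second is at
most $a_{ij}b_i$ in absolute value, by \eqref{dob}, because its integrand
ranges over an interval of length $b_i$. Therefore
\[
|Tg(x)-Tg(y)|\le(1-n\ep)b_j+\ep\sum_{i\ne j}(b_j+a_{ij}b_i)=(Bb)_j .
\]

\noindent\emph{Step 2: with $s:=\ep\|b\|^2/4$, we have}
\begin{equation}\label{step}
\ee e^{g}\le e^{s}\,\ee e^{Tg}.
\end{equation}
Lemma~\ref{cov}, applied conditionally on $\bar X^i$, gives
$\ee((g-E_ig)e^g)\le\frac14b_i^2\,\ee e^g$. Since
$g-Tg=\ep\sum_i(g-E_ig)$, it follows that
$\ee((g-Tg)e^g)\le s\,\ee e^g$. Now $e^u\ge1+u$ yields
\[
\ee e^{Tg+s}\ge\ee\bigl(e^g(1+s-(g-Tg))\bigr)\ge\ee e^g .
\]

\noindent\emph{Step 3: iteration.}
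We have $\|B\|_2\le\rho:=1-\ep\gamma<1$. By Step~1, $T^kf$ is
$B^kc$-Lipschitz, and $\|B^kc\|\le\rho^k\|c\|$. So the oscillation of
$T^kf$ tends to zero. As its mean is always $\ee f$, it converges
uniformly to $\ee f$. Applying \eqref{step} to $f,Tf,T^2f,\ldots$ in
turn, we get
\[
\log\ee e^f\le\ee f+\frac{\ep\|c\|^2}{4}\sum_{k=0}^\infty\rho^{2k}
=\ee f+\frac{\|c\|^2}{4\gamma(2-\ep\gamma)} .
\]
Let $\ep\to0$ and replace $f$ by $\theta f$ to obtain \eqref{mgf}.
Markov's inequality with $\theta=\pm4\gamma t/\|c\|^2$ gives the tail
bound.
\end{proof}

\noindent{\bf Remarks.} The limit $\ep\to0$ is needed only for the extra
factor $2$. The choice $\ep=1/n$, for which $T=\frac1n\sum_iE_i$, already
gives the bound in \cite{thesis}.

The same proof works under a weaker hypothesis. Let $\gamma'$ be the
least eigenvalue of $I-\frac12(A+A^{\mathsf T})$, so that
$\gamma'\ge1-\|A\|_2$, and assume only that $\gamma'>0$. Expanding
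$\|Bu\|^2$ shows that for small $\ep$ we may take
$\rho^2=1-2\ep\gamma'+\ep^2\|I-A\|_2^2$ in Step~3. Then
$\ep/(1-\rho^2)\to1/(2\gamma')$, so the theorem holds with $\gamma'$ in
place of $\gamma$.

\subsection{Example: Optimality in the Curie--Weiss model}\label{cw}

For $0\le\beta<1$, let $X$ have the law on $\{-1,1\}^n$ proportional to
$\exp(\frac\beta n\sum_{i<j}x_ix_j)$. We use the central limit theorem of
Ellis and Newman \cite{en}: as $n\to\infty$, $n^{-1/2}\sum_iX_i$
converges in law to a centered gaussian variable $Z$ with variance
$1/(1-\beta)$.

\begin{prop}
Fix $0\le\beta<1$. Suppose that the bound
$\pp\{|f(X)-\ee f(X)|\ge t\}\le2e^{-\lambda t^2/\|c\|^2}$ holds for all
$n$, $X$, $f$ and $t$ as in Theorem~\ref{main} with $\|A\|_2\le\beta$.
Then $\lambda\le2(1-\beta)$.
\end{prop}

\begin{proof}
In the Curie--Weiss model,
$\mu_i(\{1\}|\bar x^i)=\frac12+\frac12\tanh(\frac\beta n\sum_{j\ne i}x_j)$.
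Since $\tanh$ is $1$-Lipschitz, \eqref{dob} holds with $a_{ij}=\beta/n$
for $i\ne j$, and then $\|A\|_2\le\beta$. The function $f(x)=\sum_ix_i$
has mean zero, and we may take $\|c\|^2=4n$. Putting $t=u\sqrt n$ and
letting $n\to\infty$ gives $\pp\{|Z|\ge u\}\le2e^{-\lambda u^2/4}$ for
all $u\ge 0$. But $\log\pp\{|Z|\ge u\}\sim-(1-\beta)u^2/2$ as
$u\to\infty$.
\end{proof}

\subsection{Application to sums of random matrices}\label{matrices}

For a hermitian matrix $H$ of order $n$, let $F_H(x)$ be the fraction of
its eigenvalues that are at most $x$.

\begin{thm}\label{free}
Let $H=U\Delta_1U^*+V\Delta_2V^*$, where $\Delta_1,\Delta_2$ are real
diagonal matrices of order $n$ and $U,V$ are independent Haar distributed
unitary matrices. Then for all $x\in\rr$ and $t\ge0$,
\[
\var(F_H(x))\le\frac1{4n}
\qquad\text{and}\qquad
\pp\{|F_H(x)-\ee F_H(x)|\ge t\}\le2e^{-2nt^2}.
\]
\end{thm}

\noindent{\bf Remarks.} Theorem~4.10 of \cite{thesis} (see also
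\cite{haar}) gives the bounds $\kappa n^{-1}\log n$ and
$2\exp(-nt^2/(2\kappa\log n))$, with a universal constant $\kappa$. They
follow from ours with $\kappa=1$ when $n\ge2$; for $n=1$, $F_H(x)$ is not
random. The proof in \cite{thesis} relies on Porod's estimate of the
mixing time of random reflections, and \cite{haar} suggests that the
logarithm might be removed by path coupling.

We use instead the subgroup martingale of Maurey \cite{maurey} and Milman
and Schechtman \cite{ms}, together with the rank argument for eigenvalue
counts \cite{bai}. The analogous combination for matrices with
independent rows appears in \cite{gl,bcc}. Thus the method of this
section is not new. From the preceding sections it needs only the bound
on $\psi''$ in the proof of Lemma~\ref{cov}.

\begin{proof}[Proof of Theorem \ref{free}]
The matrix $W=V^*U$ is Haar distributed, and
$V^*HV=W\Delta_1W^*+\Delta_2$. Hence $F_H(x)=f(W)$, where for unitary $Q$
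we define $nf(Q)$ to be the largest dimension of a subspace of $\cc^n$ on
which the form
\[
z\mapsto z^*(Q\Delta_1Q^*+\Delta_2-xI)z
\]
is nonpositive. If a unitary matrix $R$ fixes a hyperplane pointwise,
then so does $R^*$, and the forms for $Q$ and $RQ$ agree on that
hyperplane. Intersecting a subspace with a hyperplane lowers its
dimension by at most one, so
\begin{equation}\label{rank}
|f(RQ)-f(Q)|\le1/n .
\end{equation}

For $0\le k\le n$, let $S_k$ be Haar distributed on the group of unitary
matrices that fix the first $k$ standard basis vectors, independently of
$W$. Put $f_k(Q):=\ee f(QS_k)$. By invariance, $f_k(Q)$ depends only on
the first $k$ columns of $Q$. Moreover, $WS_k$ has the same law and the
same first $k$ columns as $W$. So $f_k(W)$ is the conditional expectation
of $f(W)$ given those columns, a martingale running from $\ee f(W)$ to
$f(W)$.

Suppose that $Q$ and $Q'$ share their first $k-1$ columns and have
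$k^{\mathrm{th}}$ columns $v\ne v'$. Let $w=v-v'$ and $\alpha=w^*v$, so
that $\alpha+\bar\alpha=\|w\|^2>0$. The matrix $R:=I-ww^*/\alpha$ fixes
$w^\perp$ pointwise and multiplies $w$ by $-\bar\alpha/\alpha$, so it is
unitary. It sends $v$ to $v'$ and fixes the shared columns, which lie in
$w^\perp$. Hence $f_k(Q')=f_k(RQ)$, and \eqref{rank} gives
$|f_k(Q')-f_k(Q)|\le1/n$.

Thus, given the first $k-1$ columns of $W$, the increment
$D_k=f_k(W)-f_{k-1}(W)$ has mean zero and lies in an interval of length
$1/n$. Its conditional log-moment generating function $\psi$ satisfies
$\psi(0)=\psi'(0)=0$ and $\psi''\le1/(4n^2)$, as in Lemma~\ref{cov}. So
its conditional variance is at most $1/(4n^2)$, and
$\psi(\theta)\le\theta^2/(8n^2)$. Summing over $k$, we get
$\var(f(W))\le1/(4n)$ and
$\log\ee e^{\theta(f(W)-\ee f(W))}\le\theta^2/(8n)$. Markov's inequality
with $\theta=\pm4nt$ completes the proof.
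\end{proof}

\end{document}
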